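\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calJ}{{\mathcal J}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Mgn}{{\calM_{g,n}}}
\newcommand{\Mgnct}{{\calM_{g,n}^{ct}}}
\newcommand{\oMgn}{{\overline{\calM}_{g,n}}}
\newcommand{\ud}{{\underline{d}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Pullbacks of theta divisors by exact sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Grushevsky and Zakharov that
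determines the pullbacks to $\oMgn$ of the universal theta divisors of
degrees zero and $g-1$ and compares the second with M\"uller's divisor.
Hain's formula for the double ramification cycle on $\Mgnct$ follows.

The two classes come from restricting a line bundle to a marked point and
to a component of a reducible fiber. The comparison comes from restricting
it to the points of negative weight, which exhibits each boundary
multiplicity as the length of an explicit cyclic module. No test curves,
limit linear series, or Grothendieck--Riemann--Roch calculations are used.
\end{abstract}

\maketitle

\section{Introduction}

Fix $g,n\ge1$, and write $\Mgn\subset\Mgnct\subset\oMgn$ for the moduli
stacks of smooth, compact type, and stable $n$-pointed complex curves of
genus $g$. A vector $\ud=(d_1,\ldots,d_n)\in\ZZ^n$ with sum $d=\deg\ud$
determines a section $s_\ud$ of the degree $d$ universal Jacobian
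$\calJ^d$, whose value at a smooth curve is $\calO(\sum d_ip_i)$. There are
two natural theta divisors to pull back: the symmetric one $T$ on $\calJ^0$,
trivialized along the zero section $z_g$, and the divisor $\Theta$ of
effective classes in $\calJ^{g-1}$. Grushevsky and Zakharov
\cite[Thm.~6]{gz} found both pullbacks on $\oMgn$, together with the
boundary components of the second. We give a simpler proof of their result,
which is Theorem~\ref{thm:main} below.

The result has two well-known consequences (the notation is explained in
Section~2). The first is Hain's formula \cite{hain} for the double
ramification cycle.

\begin{thm}\label{thm:hain}
If $\deg\ud=0$, then in $CH^g(\Mgnct,\QQ)$
$$
[s_\ud^*z_g]=\frac1{g!}\Bigg[\frac12\sum_{i=1}^n d_i^2\psi_i
-\frac12\sum_{(h,P)}d_P^2\,\delta_h^P\Bigg]^g.
$$
\end{thm}

The second is due to M\"uller \cite{muller}. Suppose that $\deg\ud=g-1$ and
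that some $d_i$ is negative. The pullback of $\Theta$ to $\Mgn$ is then a
divisor $D_\ud$, given by the condition $h^0(\sum d_ip_i)>0$. Let
$\overline D_\ud$ be its closure in $\oMgn$, and put
$P_+=\{i\mid d_i\ge0\}$.

\begin{thm}\label{thm:muller}
Under these assumptions, in $\Pic_\QQ(\oMgn)$
\begin{multline*}
[\overline D_\ud]=-\lambda_1+\sum_{i=1}^n\binom{d_i+1}2\psi_i
-\sum_{(h,P)}\binom{d_P-h+1}2\delta_h^P\\
-\sum_{P\subseteq P_+,\ d_P<h}(h-d_P)\delta_h^P.
\end{multline*}
\end{thm}

These classes have been computed in several ways. Hain used normal
functions. M\"uller combined Porteous' formula with counts of limit linear
series on test curves. The proof in \cite{gz} also uses test curves, and so
depends on knowing generators of $\Pic_\QQ(\oMgn)$; it needs in addition an
adjunction computation in genus two. Later Dudin \cite{dudin} and Kass and
Pagani \cite{kp} computed pullbacks of theta divisors by applying
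Grothendieck--Riemann--Roch to twists of $\calO(\sum d_ip_i)$, and Pagani,
Ricolfi, and van Zelm \cite{prz} extended this to the whole Chern character.
That method gives the class of a pullback, but it does not say how much of
the pullback lies in the boundary, which one must know to reach
$\overline D_\ud$.

We use the same twists, but no intersection theory on the universal curve.
The determinant of cohomology can be followed as one adds a section or a
component at a time, and the coefficients then appear as sums of
consecutive integers. This device is classical, see \cite{faltings},
\cite{deligne}. The step that we have not seen elsewhere is the computation
of the boundary multiplicities $h-d_P$. In \cite{gz} they are attributed to
Riemann's singularity theorem. However, the line bundles in question have
$h^0=1$, so these numbers are orders of tangency at smooth points of
$\Theta$, and a further argument is needed. We show that on an arc
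transverse to the boundary the relevant $H^1$ is generated by the coboundary
of the constant function $1$, whose annihilator is evident. The closest
precedent known to us is Cukierman's local study of the Wronskian
\cite{cukierman}, which treats the Weierstrass divisor, that is, the case
$\ud=(g,-1)$.

Section~2 computes the determinants (Proposition~\ref{prop:det}). Section~3
expresses $T$ and $\Theta$ through them (Proposition~\ref{prop:theta}),
finds the boundary multiplicities (Proposition~\ref{prop:mult}), and deduces
the theorems. The argument is the same for all $g\ge1$.

\section{Divisors, twists, and determinants}

Let $S\subset\oMgn$ be the open substack of curves with at most one node.
Its complement has codimension at least two, so we may compute divisor
classes on $S$. Let $\pi:\calC\to S$ be the universal curve, with its
disjoint sections $p_i$. Put $D=\sum d_ip_i$, and $d_P=\sum_{i\in P}d_i$ for
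$P\subseteq\{1,\ldots,n\}$. We use the following classes, always on the
stack.
\begin{itemize}
\item The Hodge class $\lambda_1$, and the class $\delta_{irr}$ of the
divisor $\Delta_{irr}$ of irreducible nodal curves.
\item The class $\delta_h^P$ of the divisor $\Delta_h^P$ of curves
$A\cup B$, where $A$ has genus $h$, carries the points indexed by $P$, and
meets $B$ at a node $q$. This divisor has two labels, $(h,P)$ and
$(g-h,P^c)$. We choose one, and $\sum_{(h,P)}$ counts each divisor once.
\item The cotangent classes $\psi_i$, and the pullbacks $K_i$ of the
cotangent class of $\overline\calM_{g,1}$ under the maps remembering only
$p_i$. By \cite[p.~161]{ac},
\begin{equation}\label{eq:psi}
\psi_i=K_i+\sum_{P\ni i,\ |P|\ge2}\delta_0^P.
\end{equation}
\end{itemize}
The boundary divisors are disjoint in $S$. Over $\Delta_h^P$ the components
$A$ sweep out a Cartier divisor $A_h^P\subset\calC$, and $\calO(A_h^P)$
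restricts to $\calO_A(-q)$ on $A$ and to $\calO_B(q)$ on $B$. By a
\emph{twist} of $\calO(D)$ we mean a line bundle
$\calO(D+\sum a_h^PA_h^P)$ with $a_h^P\in\ZZ$. There is exactly one twist
with prescribed degrees $e_h^P=d_P-a_h^P$ on the components $A$.

For a coherent sheaf $F$ on a family of nodal curves $\pi$ over a smooth
base, let $\lambda(F)$ be the class of $\det R\pi_*F$ in the Picard group of
the base, written additively. We recall its basic properties \cite{km}.
\begin{itemize}
\item It is additive in short exact sequences. If the $R^j\pi_*F$ are
torsion, then $\lambda(F)$ is the class of the divisor whose multiplicities
are the alternating sums of their generic lengths.
\item For a line bundle $L$ with Euler characteristic $\chi$ on the fibers,
$\lambda(L)$ commutes with base change, and
$\lambda(L\otimes\pi^*M)=\lambda(L)+\chi\,[M]$.
\item If $\chi=0$, then $R\pi_*L$ is represented locally, and compatibly
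with base change, by a square matrix with cokernel $R^1\pi_*L$. If $h^0(L)=0$
on the general fiber, the determinant of this matrix defines an effective
divisor $Z(L)$ of class $-\lambda(L)$, supported where $h^0(L)>0$.
\end{itemize}
For a smooth curve $C$ and a Poincar\'e bundle $L$ on $C\times\Pic^{g-1}(C)$,
the divisor $Z(L)$ is the reduced theta divisor \cite[Ch.~IV]{acgh}.

The next formula is contained in \cite[Thm.~1]{prz}. In degree $g-1$ it is
the pullback formula of \cite{kp}, and the second step of the proof recovers
their wall-crossing formula.

\begin{prop}\label{prop:det}
For any $\ud$, the twist $L$ of $\calO(D)$ with degrees $e_h^P$ satisfies
\begin{multline*}
-\lambda(L)=-\lambda_1+\sum_{i=1}^n\binom{d_i+1}2\psi_i\\
+\sum_{(h,P)}\left[\binom{e_h^P-h+1}2-\binom{d_P-h+1}2\right]\delta_h^P,
\end{multline*}
where $\binom a2=a(a-1)/2$ for every integer $a$.
\end{prop}
\begin{proof}
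For $L=\calO$ this says that $\lambda(\calO)=\lambda_1$, which is Serre
duality. Restriction to $p_i$ gives
$$
0\to\calO(D-p_i)\to\calO(D)\to\calO(D)|_{p_i}\to0,
$$
so $\lambda(\calO(D))-\lambda(\calO(D-p_i))=-d_i\psi_i$. Since
$\binom{a+1}2-\binom a2=a$, changing the weights one unit at a time proves
the formula for every $\calO(D)$. Restriction to $A_h^P$ gives
$$
0\to L(-A_h^P)\to L\to L|_{A_h^P}\to0.
$$
The direct images of the last term are sheaves on $\Delta_h^P$ whose ranks
have alternating sum $\chi(L|_A)=e_h^P-h+1$. So raising $e_h^P$ by one adds
$(e_h^P-h+1)\delta_h^P$ to $-\lambda(L)$. It adds the same to the right hand
side, and the formula follows for all twists.
\end{proof}

\section{The theta divisors and their pullbacks}

We first spell out what $s_\ud$, $T$, and $\Theta$ mean over the boundary.
Let $\calJ^0\to S$ parametrize line bundles of degree zero on every
component. Let $\calJ^{g-1}\to S$ parametrize line bundles of degree $g-1$
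which, on a reducible fiber, have degree $h$ on $A$. The outer terms of
\begin{equation}\label{eq:AB}
0\to L|_A(-q)\to L\to L|_B\to0
\end{equation}
identify such a fiber of $\calJ^{g-1}$ with
$\Pic^{h-1}(A)\times\Pic^{g-h-1}(B)$, as in \cite{gz}. Both families are
smooth with irreducible fibers, and each has a Poincar\'e bundle $\calP$
that is trivial along $p_1$. The section $s_\ud$ is given on all of $S$ by a
twist $L_\ud$ of $\calO(D)$: the one with $e_h^P=0$ if $\deg\ud=0$, and the
one with $e_h^P=h$ if $\deg\ud=g-1$.

The class $T$ is half that of a line bundle on $\calJ^0$ which is trivial
along the zero section and restricts to twice a symmetric theta divisor on
the Jacobian of each smooth curve. These conditions determine it. Indeed, by
the seesaw theorem and the irreducibility of the fibers, two such bundles
differ by a pullback from $S$, which the zero section shows to be trivial.

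Over curves of compact type, $\Theta$ is the closure of the theta divisors
of the smooth curves. Near $\Delta_{irr}$ it is, as in \cite{hain} and
\cite{gz}, the $\QQ$-divisor of Riemann's theta function
$\theta[\eta](\tau,z)$. Here $\eta$ is a square root of $\omega_\pi$ chosen
locally on $S$, the period matrix is $\tau$, and $z$ represents
$L\otimes\eta^{-1}\in\calJ^0$.

The following translation into determinants is known: the first formula is
the description of $T$ by the Deligne pairing \cite{mb}, \cite{deligne}, and
the order $1/8$ appears in \cite{hain} and \cite{gz}. We include a proof.

\begin{prop}\label{prop:theta}
Omitting pullbacks from $S$ in the notation, we have
$$
2[T]=2\lambda_1-\lambda(\calP)-\lambda(\calP^{-1}),\qquad
\Theta=Z(\calP)+\tfrac18\Delta_{irr}.
$$
\end{prop}
\begin{proof}
The right hand side of the first formula is trivial along the zero section.
On the Jacobian of a fixed smooth curve, twisting $\calP^{\pm1}$ by
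$(g-1)p_1$ does not change $\lambda$, because $\calP$ is trivial along $p_1$.
Hence $-\lambda(\calP)$ is a translate of a symmetric theta divisor, and
$-\lambda(\calP^{-1})$ is the opposite translate. By the theorem of the
square their sum is twice that divisor, as required.

The second formula holds over $\Mgn$, so we only need to compare
multiplicities along the boundary. The divisor $Z(\calP)$ contains no fiber.
For a reducible curve this follows from (\ref{eq:AB}). For an irreducible
nodal curve, a general line bundle of degree $g-1$ on the normalization has
one section up to scale, nonzero at both preimages of the node, and this
section descends for exactly one gluing.

It remains to find the order of $\theta[\eta]$ along $\Delta_{irr}$. Take
the vanishing cycle as the first $a$-cycle. Then $t=e^{2\pi i\tau_{11}}$ is
a local equation of $\Delta_{irr}$, the other periods are holomorphic, and
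at $t=0$ varying $z_1$ varies the gluing \cite[Ch.~III]{fay}. Grouping the
theta series by its first index gives
$$
\theta[\eta](\tau,z)=\sum_{r\in\ZZ+\epsilon}
t^{r^2/2}e^{2\pi irz_1}\theta_r,\qquad\epsilon\in\{0,\tfrac12\},
$$
where each $\theta_r$ is a nonzero multiple of a translated genus $g-1$
theta function of $z_2,\ldots,z_g$. So the order is $\epsilon^2/2$, and the
leading coefficient cuts out $Z(\calP)$ at $t=0$. If $\epsilon$ were $0$,
this coefficient would not depend on the gluing, contrary to the previous
paragraph. Thus the order is $1/8$.
\end{proof}

To find the boundary multiplicities we need one fact about smooth curves,
the nonvanishing of the Wronskian in characteristic zero:
\begin{itemize}
\item[(W)] The nonzero elements of an $r$-dimensional space of rational
sections of a line bundle have vanishing orders exactly $0,\ldots,r-1$ at a
general point.
\end{itemize}
It implies that a divisor $E$ with fixed coefficients, supported at general
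points of a smooth curve of genus $k$, has
\begin{equation}\label{eq:h0}
h^0(E)=\begin{cases}
\max(\deg E+1-k,\,1)&\text{if }E\ge0,\\
\max(\deg E+1-k,\,0)&\text{otherwise.}
\end{cases}
\end{equation}
Indeed, write $E=E^+-E^-$. Applying (W) to holomorphic differentials, at the
points of $E^+$ in turn, gives $h^1(E^+)=\max(k-\deg E^+,0)$ and hence the
first line. Applying it to $H^0(E^+)$ at the points of $E^-$ gives the
second.

\begin{prop}\label{prop:mult}
If $\deg\ud=g-1$ and some $d_i$ is negative, then as divisors on $S$
$$
Z(L_\ud)=\overline D_\ud+\sum_{P\subseteq P_+,\ d_P<h}(h-d_P)\Delta_h^P,
$$
where the sum is over all labels satisfying the two conditions, including
those with $h=g$.
\end{prop}
\begin{proof}
By (\ref{eq:h0}), $h^0(D)=0$ on a general smooth curve. So $Z(L_\ud)$ is
defined, and it restricts to $D_\ud$ on $\Mgn$.

On the normalization of a general curve in $\Delta_{irr}$, (\ref{eq:h0})
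shows that $H^0(D)$ is spanned by one function. This function has a zero, so
it is nonconstant and takes different values at the two general points that
are glued. It does not descend, so $\Delta_{irr}$ does not occur in
$Z(L_\ud)$.

Now let $X_0=A\cup B$ be a general curve in $\Delta_h^P$, and write
$D=D_A+D_B$ on it. The values of $h-d_P$ for the two labels add up to $1$,
and changing the label only tensors $L_\ud$ with a pullback from $S$. So we
may use the unique label with $m:=h-d_P\ge1$. The outer terms of
(\ref{eq:AB}) are
$$
\calO_A(D_A+(m-1)q)\qquad\text{and}\qquad\calO_B(D_B-mq),
$$
both of Euler characteristic zero. By (\ref{eq:h0}) the second has no
cohomology. If $P\not\subseteq P_+$, neither has the first, and $\Delta_h^P$
does not occur in $Z(L_\ud)$.

Suppose then that $P\subseteq P_+$, so that $h^1(X_0,L_\ud)=1$. Let
$R=\CC[[t]]$, and let $X\to\Spec R$ be the family over an arc transverse to
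$\Delta_h^P$ at $X_0$. The divisor of $t$ on $X$ is $A+B$, and $L_\ud$
becomes $L=\calO_X(D-mA)$. Since $X_0$ is general, the arc misses
$\overline D_\ud$, so $H^0(X,\calO(D))=0$. The multiplicity we want is the
valuation of the determinant of a matrix with cokernel $H^1(X,L)$, so it
suffices to prove that
$$
H^1(X,L)\cong R/(t^m).
$$
Let $N=\sum_{d_i<0}|d_i|p_i$. This nonzero divisor is disjoint from $A$ and
from the effective divisor $D+N$. So restriction of functions gives
$$
0\to L\to L(N)\to\calO_N\to0.
$$
Let $\xi\in H^1(X,L)$ be the coboundary of $1\in H^0(\calO_N)$.

\emph{The annihilator of $\xi$ is $(t^m)$.} For $c\in R$, we have $c\xi=0$
if and only if some $f\in H^0(X,L(N))$ equals $c$ on $N$. In that case
$f-c\in H^0(X,\calO(D))=0$. So $c\xi=0$ if and only if $c$ itself is a
section of $\calO_X(D+N-mA)$, which means that $t^m$ divides $c$.

\emph{The class $\xi$ generates.} The space
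$H^1(X,L)\otimes_R\CC=H^1(X_0,L)$ has dimension one, so by Nakayama's lemma
it is enough to show that $\xi$ has nonzero image in it. If not, some
section $f$ of $L(N)|_{X_0}$ equals $1$ on $N\cap X_0$. By (\ref{eq:h0}),
$$
h^0(A,D_A+mq)=h^0(A,D_A+(m-1)q)=1,
$$
so the section $f$ vanishes at $q$. As $L(N)|_B=\calO_B(D_B+N-mq)$, the
restriction $f|_B$ is then a nonzero rational function vanishing to order at
least $m+1$ at $q$. Since it equals $1$ on $N$, it lies in
$\CC\cdot1+H^0(B,D_B)$. This space does not depend on $q$, and has dimension
at most $m+1$ by (\ref{eq:h0}). As $q$ is general, this contradicts (W).
\end{proof}

The theorem of Grushevsky and Zakharov now follows.

\begin{thm}\label{thm:main}
The following identities hold in $\Pic_\QQ(\oMgn)$, where the sums over
$0<h<g$ count each boundary divisor once. If $\deg\ud=0$, then
\begin{multline}\label{eq:T}
[s_\ud^*T]=\frac12\sum_{i=1}^nd_i^2K_i
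-\frac12\sum_{|P|\ge2}\Big(d_P^2-\sum_{i\in P}d_i^2\Big)\delta_0^P\\
-\frac12\sum_{0<h<g,\ P}d_P^2\,\delta_h^P.
\end{multline}
If $\deg\ud=g-1$, then
\begin{multline}\label{eq:Theta}
[s_\ud^*\Theta]=-\lambda_1+\frac18\delta_{irr}
+\frac12\sum_{i=1}^nd_i(d_i+1)K_i\\
-\frac12\sum_{|P|\ge2}\Big(d_P^2-\sum_{i\in P}d_i^2\Big)\delta_0^P
-\frac12\sum_{0<h<g,\ P}(d_P-h)(d_P-h+1)\delta_h^P.
\end{multline}
If in addition some $d_i$ is negative, so that $\overline D_\ud$ is a
divisor, then
\begin{equation}\label{eq:D}
[\overline D_\ud]=[s_\ud^*\Theta]
-\sum_{P\subseteq P_+,\ d_P<h}(h-d_P)\delta_h^P-\frac18\delta_{irr}.
\end{equation}
\end{thm}
\begin{proof}
The section $s_\ud$ pulls $\calP$ back to $L_\ud\otimes\pi^*M$ for some line
bundle $M$ on $S$. In degree $g-1$ the factor $M$ does not affect $\lambda$,
and in degree zero its contributions to $\lambda(\calP)$ and
$\lambda(\calP^{-1})$ cancel. In degree zero we also have
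$L_\ud^{-1}=L_{-\ud}$. So by Proposition~\ref{prop:theta}, the class
$[s_\ud^*T]$ is the part of $\lambda_1-\lambda(L_\ud)$ that is even in
$\ud$, while
$$
[s_\ud^*\Theta]=-\lambda(L_\ud)+\tfrac18\delta_{irr}.
$$
The last equality and Proposition~\ref{prop:mult} give (\ref{eq:D}).
Proposition~\ref{prop:det}, with $e_h^P=0$ and $e_h^P=h$ respectively, gives
\begin{align}
[s_\ud^*T]&=\frac12\sum_id_i^2\psi_i-\frac12\sum_{(h,P)}d_P^2\,\delta_h^P,
\label{eq:Tpsi}\\
[s_\ud^*\Theta]&=-\lambda_1+\frac{\delta_{irr}}8
+\sum_i\binom{d_i+1}2\psi_i-\sum_{(h,P)}\binom{d_P-h+1}2\delta_h^P.
\label{eq:Thetapsi}
\end{align}
These coefficients do not depend on the labels, so we may label rational
tails by $h=0$. Substituting (\ref{eq:psi}) turns the coefficient of
$\delta_0^P$ into $-\frac12(d_P^2-\sum_{i\in P}d_i^2)$ in both formulas, and
we obtain (\ref{eq:T}) and (\ref{eq:Theta}).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:hain} and~\ref{thm:muller}]
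On the universal principally polarized abelian variety one has
$[z_g]=[T]^g/g!$ in the rational Chow ring (a consequence of \cite{dm}, see
\cite[Cor.~16.5.7]{bl}). Pulling this back to $\Mgnct$ and using
(\ref{eq:Tpsi}) gives Theorem~\ref{thm:hain}. Theorem~\ref{thm:muller} is
the combination of (\ref{eq:D}) and (\ref{eq:Thetapsi}).
\end{proof}

We close with two comments on conventions, neither of which is used above.

\begin{rem}
In the arXiv version of \cite{gz}, the set $P_+$ is defined by $d_i\ge0$ in
Theorem~2 and by $d_i>0$ in Theorem~6. The two agree when no weight is zero,
and Proposition~\ref{prop:mult} shows that the first is correct in general.
\end{rem}

\begin{rem}
As in \cite{gz} and \cite{muller}, we took $D_\ud$ to be the pullback of
$\Theta$. A standard deformation argument shows that it is reduced, so one
may equally regard it as a locus. Let $C$ be a general point of a component,
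and $r=h^0(C,D)$. Near $C$, the complex $R\pi_*\calO(D)$ is represented by
an $r\times r$ matrix that vanishes along the component. Along a deformation
given by a cocycle $v$ of vector fields vanishing at the $p_i$, the
obstruction to extending $f\in H^0(D)$ is the class of $v(f)$ in $H^1(D)$.
By Serre duality, the differentials of the matrix entries are therefore, up
to sign, the cotangent vectors $\alpha\,df\in H^0(2K_C+\sum p_i)$, with $f$
and $\alpha$ running through bases of $H^0(D)$ and $H^0(K_C-D)$. They all
lie in the conormal line of the component. But each $f$ is nonconstant, so
$\alpha\mapsto\alpha\,df$ is injective. Hence $r=1$, and the single entry
has nonzero differential.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ac} E.~Arbarello and M.~Cornalba, \emph{The Picard groups of the
moduli spaces of curves}, Topology \textbf{26} (1987), 153--171.

\bibitem{acgh} E.~Arbarello, M.~Cornalba, P.~Griffiths, and J.~Harris,
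\emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem{bl} C.~Birkenhake and H.~Lange, \emph{Complex abelian varieties},
2nd ed., Springer, 2004.

\bibitem{cukierman} F.~Cukierman, \emph{Families of Weierstrass points},
Duke Math. J. \textbf{58} (1989), 317--346.

\bibitem{deligne} P.~Deligne, \emph{Le d\'eterminant de la cohomologie},
Contemp. Math. \textbf{67} (1987), 93--177.

\bibitem{dm} C.~Deninger and J.~Murre, \emph{Motivic decomposition of
abelian schemes and the Fourier transform}, J. Reine Angew. Math.
\textbf{422} (1991), 201--219.

\bibitem{dudin} B.~Dudin, \emph{Compactified universal Jacobian and the
double ramification cycle}, arXiv:1505.02897.

\bibitem{faltings} G.~Faltings, \emph{Calculus on arithmetic surfaces},
Ann. of Math. \textbf{119} (1984), 387--424.

\bibitem{fay} J.~Fay, \emph{Theta functions on Riemann surfaces}, Lecture
Notes in Math. \textbf{352}, Springer, 1973.

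\bibitem{gz} S.~Grushevsky and D.~Zakharov, \emph{The double ramification
cycle and the theta divisor}, Proc. Amer. Math. Soc. \textbf{142} (2014),
4053--4064, arXiv:1206.7001.

\bibitem{hain} R.~Hain, \emph{Normal functions and the geometry of moduli
spaces of curves}, Handbook of moduli, Vol.~I, International Press, 2013,
arXiv:1102.4031.

\bibitem{kp} J.~L.~Kass and N.~Pagani, \emph{Extensions of the universal
theta divisor}, Adv. Math. \textbf{321} (2017), arXiv:1507.03564.

\bibitem{km} F.~Knudsen and D.~Mumford, \emph{The projectivity of the moduli
space of stable curves I: Preliminaries on ``det'' and ``Div''}, Math.
Scand. \textbf{39} (1976), 19--55.

\bibitem{mb} L.~Moret-Bailly, \emph{M\'etriques permises}, Ast\'erisque
\textbf{127} (1985), 29--87.

\bibitem{muller} F.~M\"uller, \emph{The pullback of a theta divisor to
$\oMgn$}, Math. Nachr. \textbf{286} (2013), arXiv:1203.3102.

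\bibitem{prz} N.~Pagani, A.~T.~Ricolfi, and J.~van Zelm, \emph{Pullbacks of
universal Brill--Noether classes via Abel--Jacobi morphisms}, Math. Nachr.
\textbf{293} (2020), arXiv:1809.10668.

\end{thebibliography}

\end{document}
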